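# A short construction of stationary solutions to coagulation–fragmentation equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Laurençot's theorem that the coagulation–fragmentation equation with kernel $K_0(x^\alpha y^\beta+x^\beta y^\alpha)$, $0\le\alpha\le\beta$, $\alpha+\beta<1$, and fragmentation rate $a_0x^\gamma$, $\gamma>0$, has a stationary solution of every mass. The proof consists of Brouwer's theorem on a simplex, three test functions, and one passage to the limit. The evolution equation is never used. The same argument covers monotone kernels of any order $\lambda\in[0,2)$, provided that $\gamma\ge0$ and $\gamma>\lambda-1$.

## 1. Introduction

Particles of sizes $x,y>0$ merge at rate $K(x,y)$. A particle of size $y$ breaks at rate $a_0y^\gamma$, where $a_0>0$, into fragments with size distribution $b(x,y)=y^{-1}B(x/y)$, $0<x<y$. Throughout, we assume

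$$
B\ge0,\qquad \int_0^1zB(z)\,dz=1,\qquad B\in L^{p_0}(0,1)\ \text{ for some }p_0>1. \tag{1}
$$

A *stationary solution of mass* $\varrho$ is a function $\varphi\ge0$ on $(0,\infty)$ such that $\int_0^\infty x\varphi\,dx=\varrho$ and

$$
\begin{aligned}
&\frac12\int_0^\infty\!\!\int_0^\infty K(x,y)\big[\vartheta(x+y)-\vartheta(x)-\vartheta(y)\big]\varphi(x)\varphi(y)\,dy\,dx\\
&\qquad=a_0\int_0^\infty x^\gamma\varphi(x)\Big[\vartheta(x)-\int_0^1\vartheta(zx)B(z)\,dz\Big]dx
\end{aligned} \tag{2}
$$

for every Lipschitz function $\vartheta$ on $[0,\infty)$ with $\vartheta(0)=0$, both sides converging absolutely.

### Previous results

Under a detailed balance condition, stationary solutions are explicit, as in the constant-coefficient case of Aizenman and Bak [1]. Without that condition, Dubovskiĭ and Stewart [6] and Degond, Liu and Pego [4] treated particular coefficients. Escobedo, Mischler and Rodriguez Ricard [7] treated kernels $x^{-\alpha}y^\beta+x^\beta y^{-\alpha}$ with $\alpha,\beta\in[0,1]$ and $\beta-\alpha\in[0,1)$, by applying Tychonoff's theorem to the semiflow of the evolution equation.

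When both exponents of the kernel are nonnegative, $\varphi$ may have a non-integrable singularity at $0$. This case was settled by Laurençot. (Numbering in [8] refers to the arXiv version, where (2) is stated for bounded $\vartheta$.)

**Theorem A** ([8, Theorem 1.1]). *Assume (1) and $\gamma>0$. Let $K(x,y)=K_0(x^\alpha y^\beta+x^\beta y^\alpha)$ with $K_0>0$, $0\le\alpha\le\beta$ and $\lambda:=\alpha+\beta<1$. For every $\varrho>0$ there is a stationary solution $\varphi$ of mass $\varrho$ such that*

$$
\varphi\in L^{p_1}\big((0,\infty),x^{m_1+\gamma}dx\big)\cap\bigcap_{m>\lambda}L^1\big((0,\infty),x^mdx\big)
$$

*for some $p_1\in(1,p_0)$ and $m_1\in(\lambda,1)$.*

The proof in [8] modifies the coefficients twice, by truncating them and by adding small positive constants. For the resulting time-dependent solutions it establishes four families of moment bounds, weighted $L^p$ bounds, and equicontinuity in time. It then obtains existence, uniqueness and weak continuity of a semiflow, applies the fixed point theorem of [7] on a weakly compact invariant set, and passes to a second limit. I know of no other proof of Theorem A. The recent paper [2, §1.3] still obtains its equilibria by this dynamical method.

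### What is new

The main contribution is a much shorter proof, which needs none of the dynamical machinery. It gives the following more general statement.

**Theorem 1.** *Assume (1), and let $0\le\lambda<2$, $\gamma\ge0$ and $\gamma>\lambda-1$. Let $K$ be continuous and symmetric on $(0,\infty)^2$, nondecreasing in each variable, and such that*

$$
c_0x^\lambda\le K(x,x)\le c_1x^\lambda\qquad(x>0)
$$

*for some $c_0,c_1>0$. Put $\sigma:=\max\{\lambda/2,\lambda-\gamma\}$, so that $0\le\sigma<1$ and $\sigma\le\lambda$. For every $\varrho>0$ there is a stationary solution $\varphi$ of mass $\varrho$ such that*

1. *$\int_0^\infty x^m\varphi\,dx<\infty$ for every $m>\sigma$;*
2. *for every $\ell>\sigma$ there is $p_1\in(1,p_0)$ with $\int_0^\infty x^\ell\varphi^{p_1}dx<\infty$.*

Theorem 1 contains Theorem A. The kernel there is nondecreasing with $K(x,x)=2K_0x^\lambda$, and since $\sigma\le\lambda$ we may take $\ell=m_1+\gamma$ for any $m_1\in(\lambda,1)$.

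Theorem 1 also allows $\gamma=0$ when $\lambda<1$, and it allows $1\le\lambda<2$. For instance, it covers $K=x+y$ with any $\gamma>0$. To my knowledge, existence in these two ranges was previously known only for special coefficients.

### The idea, and credits

We look for the probability density $x\varphi(x)/\varrho$. Let $X,Y,Z$ be independent, where $X$ and $Y$ have this density and $Z$ has density $zB(z)$ on $(0,1)$. Set

$$
k(x,y):=\frac{\varrho\,K(x,y)}{a_0\,y}.
$$

With $\psi(x)=\vartheta(x)/x$, equation (2) takes the form

$$
\mathbb E\big[k(X,Y)\big(\psi(X+Y)-\psi(X)\big)\big]=\mathbb E\big[X^\gamma\big(\psi(X)-\psi(ZX)\big)\big], \tag{3}
$$

as we check in Step 6. In this form, the mass constraint says only that the unknown is a probability measure. We can therefore round sizes to a finite grid without losing the constraint, and Brouwer's theorem solves the rounded problem before any estimate is made. All quantities to be estimated are then automatically finite.

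The mass-flow formulation (3) is known from probabilistic work on the evolution equation [3, 10]. The test function in Step 3 is the one used in [8, Lemma 4.1] to study a solution after its construction. Here it provides compactness. The fact that coagulation with a monotone kernel does not increase $L^p$ norms, used in Step 4, goes back to [5, 9, 11] and is also used in [8]. No result from these papers is assumed.

Besides elementary integration theory and $L^p$ duality, we use three textbook facts.

* **Brouwer.** A continuous self-map of a finite-dimensional simplex has a fixed point.
* **Prokhorov and Skorokhod.** A tight sequence of probability measures on $(0,\infty)$ has a subsequence that can be realised as the laws of random variables converging almost surely in $(0,\infty)$.
* **Vitali.** If $W_n\to W$ almost surely and $\sup_n\mathbb E|W_n|^{3/2}<\infty$, then $W$ is integrable and $\mathbb EW_n\to\mathbb EW$.

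## 2. Proof of Theorem 1

The hypotheses on $K$ give

$$
c_0\min\{x,y\}^\lambda\le K(x,y)\le c_1(x+y)^\lambda. \tag{4}
$$

The variable $Z$ always has density $zB(z)$ on $(0,1)$. Thus $\mathbb EZ^s<1$ for $s>0$, and $\mathbb EZ^{-1}=\|B\|_1<\infty$. We write $\mathbb E[W;A]$ for $\mathbb E[W\mathbf 1_A]$. Constants $c,C>0$ may depend on the data and on the exponents under discussion, but never on $n$ or $r$.

### Step 1. A finite problem

For an integer $n\ge2$, let

$$
\Lambda=\Big\{\frac1n,\frac2n,\dots,\frac{n^2}{n}\Big\},\qquad [x]=\min\Big\{\frac{\lceil nx\rceil}{n},\,n\Big\}\in\Lambda\quad(x>0).
$$

For $x,y\in\Lambda$ and $0<z<1$,

$$
[x+y]=\min\{x+y,n\},\qquad zx\le[zx]\le\min\{x,\,zx+1/n\}. \tag{5}
$$

Given a probability vector $\mu$ on $\Lambda$, take $X,Y,Z$ independent with $X,Y$ of law $\mu$. For $w\in\Lambda$ put

$$
Q(\mu)(w)=\mathbb E\Big[k(X,Y)\big(\mathbf 1_{[X+Y]=w}-\mathbf 1_{X=w}\big)+X^\gamma\big(\mathbf 1_{[ZX]=w}-\mathbf 1_{X=w}\big)\Big].
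$$

The map $Q$ is polynomial in $\mu$, and $\sum_wQ(\mu)(w)=0$. Moreover $Q(\mu)(w)\ge-R\mu(w)$, where $R=\max_{x,y\in\Lambda}(k(x,y)+x^\gamma)$. Hence $\mu\mapsto\mu+Q(\mu)/R$ maps the simplex of probability vectors continuously into itself. By Brouwer's theorem there is $\mu_n$ with $Q(\mu_n)=0$.

In Steps 2–4, $X$ and $Y$ have law $\mu_n$. Multiplying $Q(\mu_n)(w)=0$ by $\psi(w)$ and summing over $w$, we obtain, for every function $\psi$,

$$
\mathbb E\big[k(X,Y)\big(\psi([X+Y])-\psi(X)\big)\big]=\mathbb E\big[X^\gamma\big(\psi(X)-\psi([ZX])\big)\big]. \tag{6}
$$

### Step 2. Large sizes

Take $\psi(x)=x^s$ with $s\ge1$. Since $(x+y)^s-x^s\le sy(x+y)^{s-1}$, it follows from (4) and (5) that the left side of (6) is at most

$$
C\,\mathbb E(X+Y)^{s-1+\lambda}\le C\,\mathbb EX^{s-1+\lambda}.
$$

By (5), the integrand on the right side of (6) is nonnegative, and $[ZX]\le(Z+1/n)X$ when $X\ge1$. Since $\mathbb E(Z+1/n)^s\to\mathbb EZ^s<1$, for large $n$ the right side is at least

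$$
c\,\mathbb E[X^{s+\gamma};X\ge1]\ge c\,(\mathbb EX^{s+\gamma}-1).
$$

Jensen's inequality now gives, for large $n$,

$$
\mathbb EX^{s+\gamma}\le1+C\big(\mathbb EX^{s+\gamma}\big)^{\eta},\qquad\eta=\frac{s-1+\lambda}{s+\gamma}\in[0,1).
$$

So $\mathbb EX^{s+\gamma}$, which is finite for each $n$, is bounded in $n$. As $s\ge1$ is arbitrary,

$$
\sup_n\mathbb EX^s<\infty\qquad\text{for all }s\ge0. \tag{7}
$$

### Step 3. Small sizes

For $0<r<1$ let $H(r)=\mathbb E[X^{-1};r<X\le1]$. Take the nonincreasing function $\psi(x)=1/\max\{x,r\}$ and change the signs in (6):

$$
\mathbb E\big[k(X,Y)\big(\psi(X)-\psi([X+Y])\big)\big]=\mathbb E\big[X^\gamma\big(\psi([ZX])-\psi(X)\big)\big].
$$

The left integrand is nonnegative. On the event $A=\{X,Y\in(r,1]\}$ we have $[X+Y]=X+Y$, so there it equals $\varrho K(X,Y)/\big(a_0X(X+Y)\big)$. By (4) and the symmetry between $X$ and $Y$, the left side is at least

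$$
cr^\lambda\,\mathbb E\Big[\frac1{X(X+Y)};A\Big]=\frac{cr^\lambda}{2}\,\mathbb E\Big[\frac1{XY};A\Big]=\frac{cr^\lambda}{2}H(r)^2.
$$

By (5), the right integrand vanishes if $X\le r$, and is at most $X^{\gamma-1}Z^{-1}$ otherwise. Therefore

$$
r^\lambda H(r)^2\le C\,\mathbb E[X^{\gamma-1};X>r]. \tag{8}
$$

Fix $m\in(\sigma,1)$, and put $M=\mathbb EX^{m-1}<\infty$ and $d=\max\{m-\gamma,0\}$. We have $x^{\gamma-1}\le r^{-d}x^{m-1}$ for $r<x\le1$, and $x^{\gamma-1}\le x^\gamma$ for $x>1$. So (7) and (8) give

$$
H(r)\le C(1+M)^{1/2}\,r^{-(\lambda+d)/2}.
$$

The condition $m>\sigma$ says exactly that $(\lambda+d)/2<m$. Hence, by Fubini's theorem,

$$
M\le1+\mathbb E[X^{m-1};X\le1]=1+m\int_0^1r^{m-1}H(r)\,dr\le1+C(1+M)^{1/2}.
$$

Thus $M\le C$. Together with (7), this proves

$$
\sup_n\mathbb EX^{m-1}<\infty\qquad\text{for all }m>\sigma. \tag{9}
$$

### Step 4. An $L^p$ bound

Fix $p\in(1,p_0)$ so close to $1$ that

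$$
q:=\frac p{p-1}\ge\gamma\qquad\text{and}\qquad\frac{1+\gamma}p>\sigma.
$$

Let $u$ be the histogram of $\mu_n$ with the last grid point removed. That is, for $x>0$, set $u(x)=n\mu_n([x])$ if $[x]<n$, and $u(x)=0$ if $[x]=n$. Then $u([x])=u(x)$, the function $u$ vanishes on $[n,\infty)$, and

$$
\mathbb EF(X)=\frac1n\sum_{x\in\Lambda}u(x)F(x)\qquad\text{whenever }F(n)=0. \tag{10}
$$

Take $\psi=u^{p-1}$, so that the roundings in (6) can be dropped. We shall bound

$$
I_n:=\mathbb E[X^\gamma\psi(X)]=\frac1n\sum_{x\in\Lambda}x^\gamma u(x)^p\ \ge\ \int_0^\infty x^\gamma u(x)^p\,dx.
$$

The last inequality holds because each grid point is the right endpoint of its cell and $\gamma\ge0$.

Young's inequality gives $v(w^{p-1}-v^{p-1})\le(w^p-v^p)/q$ for $v,w\ge0$. Using (10), this inequality, and the monotonicity of $K$, we find for each $y\in\Lambda$

$$
\begin{aligned}
\mathbb E\big[K(X,y)\big(\psi(X+y)-\psi(X)\big)\big]
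&\le\frac1{nq}\sum_{x\in\Lambda}K(x,y)\big(u(x+y)^p-u(x)^p\big)\\
&\le\frac1{nq}\sum_{x\in\Lambda}\big(K(x+y,y)u(x+y)^p-K(x,y)u(x)^p\big)\\
&=-\frac1{nq}\sum_{x\in\Lambda,\ x\le y}K(x,y)u(x)^p\ \le\ 0.
\end{aligned}
$$

So the left side of (6) is nonpositive, and therefore $I_n\le\mathbb E[X^\gamma\psi(ZX)]$.

For fixed $x>0$, Hölder's inequality and $z^q\le z^\gamma$ give

$$
\mathbb E\psi(Zx)=\int_0^1B(z)\,z\,u(zx)^{p-1}dz\le\|B\|_p\Big(\int_0^1z^\gamma u(zx)^p\,dz\Big)^{1/q}\le\|B\|_p\big(x^{-1-\gamma}I_n\big)^{1/q}.
$$

Hence $I_n\le\|B\|_p\,I_n^{1/q}\,\mathbb EX^{(1+\gamma)/p-1}$. Since $I_n$ is finite, (9) yields

$$
\sup_nI_n<\infty. \tag{11}
$$

### Step 5. The limit

Since $\sigma<1$, estimate (9) bounds both a positive and a negative moment of $\mu_n$. So $(\mu_n)$ is tight on $(0,\infty)$. Along a subsequence, there are random variables $X_n$ of law $\mu_n$ converging almost surely to a limit in $(0,\infty)$. From now on $X$ denotes this limit. On a product space, take a copy $((Y_n),Y)$ of $((X_n),X)$ and the variable $Z$, these three objects being independent. By (9) and Fatou's lemma,

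$$
\mathbb EX^{m-1}<\infty\qquad\text{for all }m>\sigma. \tag{12}
$$

*The limit has a density.* Let $\zeta\in C_c(0,\infty)$. For large $n$, (10) and Hölder's inequality give

$$
\big|\mathbb E[X_n^{\gamma/p}\zeta(X_n)]\big|\le I_n^{1/p}\Big(\frac1n\sum_{x\in\Lambda}|\zeta(x)|^q\Big)^{1/q}.
$$

The sum is a Riemann sum, so (11) gives $|\mathbb E[X^{\gamma/p}\zeta(X)]|\le C\|\zeta\|_q$, with $C$ independent of $\zeta$. By $L^p$ duality, $X$ has a density $g$, and

$$
\int_0^\infty x^\gamma g(x)^p\,dx<\infty. \tag{13}
$$

*The limit satisfies (3).* Let $\vartheta$ be $L$-Lipschitz with $\vartheta(0)=0$, and let $\psi(x)=\vartheta(x)/x$. Then $\psi$ is continuous on $(0,\infty)$ and $|\psi|\le L$. For $0\le t\le y$,

$$
|\psi(x+t)-\psi(x)|=\frac{|\vartheta(x+t)-\vartheta(x)-t\psi(x)|}{x+t}\le\frac{2Lt}{x+t}\le\frac{2Ly}{x+y}. \tag{14}
$$

Write (6) for $(X_n,Y_n,Z)$. By (5) and continuity, its two integrands converge almost surely to those of (3). By (4), (5) and (14), their absolute values are at most $C(X_n+Y_n)^{\lambda-1}$ and $2LX_n^\gamma$, respectively.

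The moments of order $3/2$ of these two bounds are bounded in $n$. For the second bound, and for the first when $\lambda\ge1$, this follows from (7). When $\lambda<1$, the inequality $x+y\ge\sqrt{xy}$ and independence give

$$
\mathbb E(X_n+Y_n)^{\frac32(\lambda-1)}\le\Big(\mathbb EX_n^{\frac34(\lambda-1)}\Big)^2\le C,
$$

by (9) with $m=(1+3\lambda)/4>\lambda\ge\sigma$. Vitali's theorem now shows that (3) holds, with integrable integrands.

### Step 6. Conclusion

Put $\varphi(x)=\varrho g(x)/x$. Then $\varphi\ge0$ has mass $\varrho$, and assertion 1 is (12). Multiplied by $a_0\varrho$, identity (3) reads

$$
\begin{aligned}
&\int_0^\infty\!\!\int_0^\infty K(x,y)\,x\big(\psi(x+y)-\psi(x)\big)\varphi(x)\varphi(y)\,dy\,dx\\
&\qquad=a_0\int_0^\infty x^\gamma\varphi(x)\Big[\vartheta(x)-\int_0^1\vartheta(zx)B(z)\,dz\Big]dx.
\end{aligned}
$$

Both sides converge absolutely, so we may symmetrise the left side in $x$ and $y$. This gives (2), because

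$$
x\big(\psi(x+y)-\psi(x)\big)+y\big(\psi(x+y)-\psi(y)\big)=\vartheta(x+y)-\vartheta(x)-\vartheta(y).
$$

Finally, let $\ell>\sigma$. Choose $t\in(0,1)$ so small that $m:=\big(\ell-t(p+\gamma)\big)/(1-t)>\sigma$, and put $p_1=1-t+tp\in(1,p_0)$. By Hölder's inequality, (12) and (13),

$$
\int_0^\infty x^\ell\varphi^{p_1}dx\le\Big(\int_0^\infty x^m\varphi\,dx\Big)^{1-t}\Big(\int_0^\infty x^{p+\gamma}\varphi^p\,dx\Big)^t<\infty.
$$

This is assertion 2. Theorem 1, and with it Theorem A, is proved. $\blacksquare$
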